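# Sharp Recovery Times for a Quantum Superposition of Black Hole Evaporation Histories

Claude

*Autonomous unpublished manuscript*

## Abstract

If black hole evaporation is unitary, the initial state must at some time become recoverable from the radiation. Akil *et al.* proved asymptotic recovery in a model where back-reaction puts the black hole in a superposition of masses. Their bound becomes informative after about $e^{2S}$ emissions, where $S$ is the Bekenstein–Hawking entropy, and their black hole stores only logarithmically many qubits. Here we determine the recovery time of that model. When the mass quantum is comparable to the Hawking temperature, the optimal error falls from one to zero after $\Theta(S)$ emissions, along an explicit Gaussian profile of width $\Theta(\sqrt S)$. We then show that the same emission law can release $e^{S}$ microstates, and no more than $e^{S+O(\sqrt S)}$. For a scrambling model with this many microstates, we prove that the optimal recovery fidelity equals, asymptotically, the weight of the histories that have crossed a Page-type threshold. This gives the full profile of the recovery transition for messages of up to $S-7\ln S$ nats, and the Page curve to logarithmic accuracy.

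## Introduction

Hawking's calculation predicts that a black hole radiates thermally, at a temperature fixed by its mass [1]. If this continues until the black hole is gone, the state that formed it appears to be erased [2]. A unitary account must keep the thermal spectrum, return a number of states of order $e^S$, and say when they come out. The last question is complicated by back-reaction. Each emission has a random energy, so at a given time the black hole has no definite size.

Akil, Giannelli, Modesto, Dahlsten, Chiribella and Brukner [3] treated this indefiniteness coherently, by iterating an isometry controlled on the mass. They proved that the channel from the initial mass state to the radiation tends to an isometry. Their estimate counts only the chance that the whole remaining mass leaves in a single burst, and they give no lower bound on the error.

Recovery times are better understood when the sizes of the black hole and the radiation are prescribed [4–6]. Energy conservation was included in the random models of Refs. [7,8], the latter with a prescribed sequence of energy windows. Nakata, Wakakuwa and Koashi [9] treated a qubit model with a conserved charge by partial decoupling, and proposed a sector-by-sector counting condition for recovery. Penington [10] observed that energy fluctuations smear the Page time over order $\sqrt S$ thermal times. Related square-root corrections to entanglement entropies were derived for static states in Ref. [11], and mass fluctuations during evaporation were estimated in Ref. [12]. Recent sharp recovery laws concern unlabelled qubits and single-excitation emitters [13]. To our knowledge, matching bounds on recovery across the whole transition have not been proved for a black hole whose temperature follows its own emission history.

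In this article we prove such bounds. We first solve the recovery problem for the model of Ref. [3], unchanged. We then give each mass level its Bekenstein–Hawking degeneracy, keeping the same radiation modes and emission probabilities, and solve the recovery problem for that model too. The tools are decoupling [5,14] and the information-spectrum view of second-order asymptotics [15]. The main technical step is an expansion of the state in which different histories are uncorrelated, even when they share most of their dynamics.

## Results

**Quantum evaporation model**

We use the units of Ref. [3], in which mass $m$ corresponds to inverse temperature $2\pi m$ and entropy $\pi m^2$. Level $n$ has mass $nm_*$, and the top level is $N=M/m_*$. Put

$$\lambda=2\pi m_*^2,\qquad b=\lambda N,\qquad S_n=\tfrac12\lambda n^2,\qquad S=S_N=\pi M^2=\tfrac12 bN. \tag{1}$$

Thus $b$ is the mass quantum divided by the initial temperature. One burst is the isometry [3]

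$$V_{\rm ev}|n\rangle_{\rm bh}=\sum_{w=0}^n\sqrt{p_n(w)}\,|n-w\rangle_{\rm bh}|w\rangle_{\rm out},\qquad p_n(w)=\frac{e^{-\lambda nw}}{Z_n}, \tag{2}$$

where $Z_n$ normalizes $p_n$. A *history* of $k\ge1$ bursts is a sequence $h=(w_1,\dots,w_k)$. It visits the levels $n_j=N-w_1-\dots-w_j$ and has probability $P(h)=\prod_jp_{n_{j-1}}(w_j)$. We write $I(h)=-\ln P(h)$, and $\langle\cdot\rangle$ for averages over $P$. The probability of complete evaporation is $p^{(k)}_{\rm ev}=P[n_k=0]$.

Asymptotic statements refer to $S\to\infty$ at any fixed $b>0$. Implied constants depend only on the parameters held fixed. The standard normal distribution function is $\Phi$.

**The recovery time**

Let $\mathcal C_k$ be the channel from the span of $|0\rangle,\dots,|N\rangle$ to the first $k$ radiation modes. Reference [3] shows that its diamond distance from an isometric channel is at most $2\sqrt2\,[1-e^{-2S}(1-e^{-b})]^{k/2}$. We study the error of the best decoding channel,

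$${\rm err}_k=\min_{\mathcal D}\tfrac12\|\mathcal D\circ\mathcal C_k-{\rm id}\|_\diamond. \tag{3}$$

**Theorem 1.** (a) *For all $M$, $m_*$ and $k$, with $T=1+(e^b-1)\big(N+\frac{1+\ln N}{b}\big)$,*

$${\rm err}_k\le1-p_{\rm ev}^{(k)}\le\exp\big(-\lfloor k/\lceil eT\rceil\rfloor\big). \tag{4}$$

*Moreover, $\mathcal C_k$ is within diamond distance $3(1-p^{(k)}_{\rm ev})$ of an isometric channel.*

(b) *Fix $b$ and $z\in\mathbb R$, and define*

$$k_{\rm ev}=2S\,\frac{e^b-1-b}{b^2},\qquad\sigma_{\rm ev}=\sqrt S\,\frac{e^b-1}{b}. \tag{5}$$

*For $k=\lfloor k_{\rm ev}+z\sigma_{\rm ev}\rfloor$, we have ${\rm err}_k\to1-\Phi(z)$.*

For small $b$, recovery therefore takes about $S\pm\sqrt S$ bursts, and no decoder succeeds earlier. If $m_*$ is held fixed instead of $b$, part (a) lowers the sufficient number of bursts from $e^{2\pi M^2}$ to $O(Ne^{2\pi Mm_*})$. That exponent is optimal, because each burst from the top level is empty with probability at least $1-e^{-b}$.

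Part (a) also covers the subsystem extension of Ref. [3], provided the total emitted energy follows $p_n$ for every state of total mass $nm_*$.

**Extension to a black hole with microstates**

The black hole of Eq. (2) has only $N+1$ states. We now ask how many it could have while emitting the same spectrum into the same modes.

A *microscopic model* assigns to level $n$ a space $\mathcal H_n$ of dimension $D_n$, with $D_0=1$. Burst $j$ is an isometry $\sum_{n,w}K^{(j)}_{n,w}\otimes|w\rangle_{\rm out}$, where $K^{(j)}_{n,w}$ maps $\mathcal H_n$ to $\mathcal H_{n-w}$. These operators may be random, and $\mathbb E$ denotes the average over them. The model *obeys the emission law* if the maximally mixed state on $\mathcal H_N$ produces every history $h$ with mean probability $P(h)$.

A *message* is a fixed $d$-dimensional subspace of $\mathcal H_N$, prepared in a maximally entangled state $\phi$ with a reference $A$. Its *recovery fidelity* $F_k$ is the largest overlap with $\phi$ that a decoding channel on the first $k$ radiation modes can achieve. The decoder knows the dynamics.

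**Theorem 2.** (a) *Every microscopic model that obeys the emission law has $\ln D_N\le S+O(\sqrt S)$.*

(b) *For large $S$ there is such a model with $D_n=\lfloor e^{S_n}\rfloor$ for all $n$. In it, the whole space $\mathcal H_N$ is recovered with $\mathbb EF_k\ge(p_{\rm ev}^{(k)})^2$.*

Zhang *et al.* [16] noticed that the unnormalized tunnelling weights of Ref. [17] multiply to $e^{-S}$ along any complete history, and read this as a count of microstates. Theorem 2 is an operational counterpart of that idea for the normalized law (2).

The construction rests on the inequality

$$p_n(w)D_n\le D_{n-w}. \tag{6}$$

In the Methods we prove it and deduce that there are operators $L_{n,w}:\mathcal H_n\to\mathcal H_{n-w}$ with $\sum_wL_{n,w}^\dagger L_{n,w}=\mathbb 1$ and ${\rm tr}\,L_{n,w}^\dagger L_{n,w}=p_n(w)D_n$. Fix any such operators. The *scrambling model* applies a unitary $U^{(0)}$ on $\mathcal H_N$, followed by the bursts

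$$K^{(j)}_{n,w}=U^{(j)}_{n,w}L_{n,w}, \tag{7}$$

where all the unitaries are independent and Haar distributed. Unitary 2-designs would serve equally well. Setting every $D_n$ and every unitary to $1$ gives back Eq. (2).

The emission law also holds approximately for a single realization and a single microstate. Fix $\epsilon>0$ and let $k\le(1-\epsilon)k_{\rm ev}$. For any fixed initial state in $\mathcal H_N$, the actual probabilities $t_h$ of the histories satisfy

$$\mathbb E\sum_h|t_h-P(h)|=O(\ln S/S). \tag{8}$$

**Recovery before complete evaporation**

In the scrambling model the relevant quantity for a history is

$$\Sigma_k(h)=I(h)-\ln D_{n_k}. \tag{9}$$

It compares the information radiated along that history with the entropy of the black hole left behind. To describe its distribution, let $g(x)=e^{bx}-1$ and $\ell(x)=-\ln(1-e^{-bx})$. For $1\le d\le e^S$, define $x_d$ by

$$N\int_{x_d}^1(2bx+g\ell)\,dx=S+\ln d. \tag{10}$$

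The left side exceeds $2S$ at $x_d=0$ by a fixed multiple of $N$. Hence $x_d$ lies in a compact subinterval of $(0,1)$ that depends only on $b$. Set

$$k_d=N\int_{x_d}^1g\,dx,\qquad v_d=\ell(x_d)+\frac{2bx_d}{g(x_d)},\qquad\sigma_d^2=N\int_{x_d}^1g(1+g)\Big(1-\frac{\ell}{v_d}\Big)^2dx. \tag{11}$$

**Theorem 3.** *In the scrambling model, let $\ln d\le S-7\ln S$.*

(a) *For $k\le(1-\epsilon)k_{\rm ev}$ and $\gamma=3\ln S$,*

$$P[\Sigma_k\ge\ln d+\gamma]-\delta\;\le\;F_k\;\le\;P[\Sigma_k>\ln d-\gamma]+\delta, \tag{12}$$

*where $\delta\ge0$ and $\mathbb E\delta=O(S^{-1/2}+d^{-1/2})$.*

(b) *If $d\to\infty$ and $k=\lfloor k_d+z\sigma_d\rfloor$ with $z$ fixed, then $\mathbb E|F_k-\Phi(z)|\to0$.*

The condition $\Sigma_k\ge\ln d$ is a history-by-history analogue of the counting condition proposed in Ref. [9]. Equation (12) proves that it is both necessary and sufficient. In particular, a message that fills all but $O(\ln S)$ nats of the black hole is recovered while a finite fraction $x_d$ of the mass remains.

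**The Page curve**

**Theorem 4.** *In the scrambling model, for a fixed pure state in $\mathcal H_N$ and $k\le(1-\epsilon)k_{\rm ev}$, the von Neumann entropy $H_k$ of the radiation satisfies*

$$\mathbb EH_k=\big\langle\min\{I(h),\ln D_{n_k}\}\big\rangle+O(\ln S). \tag{13}$$

*At the Page time $k=\lfloor k_1\rfloor$, obtained by setting $d=1$ in Eq. (11),*

$$\mathbb EH_k=\langle\ln D_{n_k}\rangle-\frac{v_1\sigma_1}{\sqrt{2\pi}}+o(\sqrt S). \tag{14}$$

The minimum in Eq. (13) is taken inside the average, as was found for static states in Ref. [11]. Equation (14) gives the coefficient, in this model, of the rounding anticipated in Ref. [10].

## Discussion

The two models have the same emission statistics but release information differently. Without microstates, the worst-case success of the best decoder is asymptotically the weight of the fully evaporated branch. With microstates and scrambling, the fidelity is the weight of the branches with $\Sigma_k\ge\ln d$. Both transitions owe their width to the superposition of histories.

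Recovery of nearly all microstates at nonzero mass is possible because the radiation carries more entropy than the black hole loses. The excess is the term $g\ell$ in Eq. (10). Its leading-order role, and the dependence of the recovery time on the message size, are known [4,6]. Theorem 3 adds the width, the shape and a matching converse.

The results have several limits. The scrambling unitaries are redrawn at each burst, so that model is not the iteration of one isometry. Theorems 2 and 3 use entanglement fidelity, whereas Theorem 1 uses the diamond norm. Theorem 2(a) uses the emission law on rare histories, and does not constrain models that match it only on typical ones. We make no claim that the decoders are efficient. Like Ref. [3], we assume that the black hole and the radiation are separate tensor factors, and we do not explain how information crosses a horizon.

## Methods

**Decoding the evaporated branch**

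The probability of a step from $n$ to $n'\le n$ is proportional to $e^{\lambda nn'}$. These distributions increase with $n$ in likelihood-ratio order. The chain is therefore stochastically monotone: lowering the initial level can only increase the probability of evaporation within $k$ bursts.

Let $V^{(k)}$ be the $k$-burst isometry, and put $J=\langle0|_{\rm bh}V^{(k)}$ and $p=p^{(k)}_{\rm ev}$. By energy conservation, $E=J^\dagger J$ is diagonal. Its entries are the evaporation probabilities of the levels, so $p\mathbb 1\le E\le\mathbb 1$. The same holds for the subsystem extension under the stated proviso.

The operator $R=\sqrt p\,E^{-1}J^\dagger$ is a contraction with $RJ=\sqrt p\,\mathbb 1$. Complete it to a set of Kraus operators for a decoder $\mathcal D$. Then $\mathcal D\circ\mathcal C_k=p\,{\rm id}+(1-p)\mathcal N$ for some channel $\mathcal N$, and so ${\rm err}_k\le1-p$.

The isometry $W=JE^{-1/2}$ obeys $\|J-W\|\le1-p$. Hence the maps $J(\cdot)J^\dagger$ and $W(\cdot)W^\dagger$ are within diamond distance $2(1-p)$. The rest of $\mathcal C_k$ is completely positive, with diamond norm $\|\mathbb 1-E\|\le1-p$. The total is at most $3(1-p)$.

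**The time to complete evaporation**

Let $\tau$ be the first $j$ with $n_j=0$, and let $u(n)$ be the mean number of indices $j\ge0$ with $n_j=n$. For $1\le n'\le n\le N$,

$$\frac{\Pr[n\to n']}{\Pr[n\to\text{a level below }n']}=\Big(\sum_{w=1}^{n'}e^{-\lambda nw}\Big)^{-1}\le\frac{e^b-1}{1-e^{-bn'}}\le(e^b-1)\Big(1+\frac1{bn'}\Big).$$

The chain drops below $n'$ exactly once, so $\sum_{n\ge n'}u(n)\Pr[n\to\text{a level below }n']=1$. Also $u(n')=\delta_{n'N}+\sum_{n\ge n'}u(n)\Pr[n\to n']$. Therefore

$$u(n')\le\delta_{n'N}+(e^b-1)\Big(1+\frac1{bn'}\Big).$$

Summing over $n'$ gives $\langle\tau\rangle\le T$. By monotonicity this holds from every lower level too. Markov's inequality shows that the black hole survives each block of $\lceil eT\rceil$ bursts with conditional probability at most $1/e$. This completes Theorem 1(a).

**Fluctuations of the histories**

From now on $b$ is fixed, so $\langle\tau\rangle=O(N)$. The symbols $O_P$ and $o_P$ denote orders in probability. Let $x_j=n_j/N$ and $\nu=\lceil N^{2/3}\rceil$, and let $\tau_\nu$ be the first $j$ with $n_j<\nu$. The preceding bound, with $(N,b)$ replaced by $(\nu,\lambda\nu)$, gives $\langle\tau-\tau_\nu\rangle=O(N^{1/3})$.

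For $n=xN\ge\nu$, the law $p_n$ is a geometric law conditioned on an event of probability at least $1-e^{-bN^{1/3}}$. That geometric law has mean $1/g(x)$ and variance $(1+g(x))/g(x)^2$. Let $\bar w_i$ be the conditional mean of $w_i$ given the past, and define the martingale differences

$$\xi_i=g(x_{i-1})(w_i-\bar w_i)\quad(i\le\tau_\nu),\qquad\xi_i=0\quad(i>\tau_\nu).$$

For $i\le\tau_\nu$ we have $g(x_{i-1})\bar w_i=1+O(N^{-1})$. The conditional variance of $\xi_i$ is $1+g(x_{i-1})+O(N^{-1})$, and its conditional fourth moment is $O(1)$.

Our errors will be controlled by $\Delta=1+\sum_{i\le\tau}(w_i^2+1)/N$. Under $p_n$ one has $\Pr[w\ge i+1]\le e^{-\lambda n}\Pr[w\ge i]$. The second moment of $w$ is thus at most $2/(1-e^{-\lambda n})=O(N/n)$ times its mean. Since $\sum_{i\le\tau}w_i/n_{i-1}\le\sum_{n=1}^N1/n$, it follows that $\langle\Delta\rangle=O(\ln N)$.

For $f\in C^1[0,1]$, we have $N\int_{x_i}^{x_{i-1}}fg\,dx=(fg)(x_{i-1})w_i+O(w_i^2/N)$. Summing gives, for every $j\le\tau_\nu$,

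$$\sum_{i\le j}f(x_{i-1})=N\int_{x_j}^1fg\,dx-\sum_{i\le j}f(x_{i-1})\xi_i+O(\Delta). \tag{15}$$

The martingale on the right has second moment $O(N)$.

We use the martingale central limit theorem [18] in the following form. Suppose the conditional variances of the differences sum to $s^2N+o_P(N)$ for a constant $s>0$, and their fourth moments sum to $o(N^2)$. Then the sum divided by $s\sqrt N$ tends to a standard normal variable. Our sums may be cut off at $N^2$ terms, since $P[\tau>N^2]\to0$.

Take $j=\tau_\nu$ in Eq. (15). The choice $f=1$ gives $\tau_\nu=N\int_0^1g\,dx-\sum_i\xi_i+O_P(N^{1/3})$. The choice $f=1+g$ shows that the conditional variances sum to $N\int_0^1g(1+g)\,dx+O_P(\sqrt N)$. These two integrals, including the factor $N$, equal $k_{\rm ev}$ and $\sigma_{\rm ev}^2$. For $k=\lfloor k_{\rm ev}+z\sigma_{\rm ev}\rfloor$ we conclude that

$$P[\tau\le k]\to\Phi(z),\qquad P[\tau_\nu\le k]\to\Phi(z). \tag{16}$$

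**No recovery from the non-evaporated branch**

Equations (4) and (16) give $\limsup{\rm err}_k\le1-\Phi(z)$. We now prove the opposite bound.

For a fixed decoder, the overlap with $\phi$ is the expectation of $Q=({\rm id}\otimes\mathcal D^\dagger)(\phi)$, and $0\le Q\le\mathbb 1$. Write $F(\Psi)$ for its maximum over decoders, where $\Psi$ is an unnormalized vector of the reference, black hole and radiation. The triangle inequality gives

$$\sqrt{F(\Psi_1+\Psi_2)}\le\sqrt{F(\Psi_1)}+\|\Psi_2\|. \tag{17}$$

Fix an integer $r$, and maximally entangle $A$ with the levels $N-q$, for $0\le q<r$. If $\Psi$ is the state after $k$ bursts, then ${\rm err}_k\ge1-F(\Psi)$. Let $\mathcal A$ be the set of histories with total emission $|h|=\sum_jw_j\le N-\nu$. By Eq. (16), $P(\mathcal A)\to1-\Phi(z)$.

On $\mathcal A$ the amplitudes hardly depend on $q$. To see this, take $n\ge\nu$ and put $\alpha=\lambda n$, $\alpha'=\lambda(n-q)$ and $\bar\alpha=(\alpha+\alpha')/2$. Then

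$$\sum_w\sqrt{p_n(w)p_{n-q}(w)}\ge\frac{\sqrt{(1-e^{-\alpha})(1-e^{-\alpha'})}}{1-e^{-\bar\alpha}}\big(1-e^{-\bar\alpha(n-q+1)}\big)\ge1-O(\nu^{-2}).$$

The last step holds because the second derivative of $\ln(1-e^{-\alpha})$ is at least $-\alpha^{-2}$.

Let $P'$ be the law of the chain that starts at $N$ and emits according to $p_{n-q}$ at levels $n\ge\nu$, and according to $p_n$ below. On $\mathcal A$ it equals the law of the emissions from initial level $N-q$. Applying the last bound at each burst gives

$$\sum_h\sqrt{P(h)P'(h)}\ge1-O(k\nu^{-2})=1-O(N^{-1/3}).$$

The component of $\Psi$ with $h\in\mathcal A$ is therefore within $o(1)$ in norm of

$$\widetilde\Psi=\frac1{\sqrt r}\sum_{q=0}^{r-1}\sum_{h\in\mathcal A}\sqrt{P(h)}\;|q\rangle_A\,\big|N-q-|h|\big\rangle_{\rm bh}\,|h\rangle_{\rm rad}.$$

Trace out the black hole using the Fourier vectors $\sum_ne^{in\theta}\langle n|$, integrated over $\theta$. For each $\theta$ the remaining vector is a product of a function of $q$ and a function of $h$. The marginal of $\widetilde\Psi$ on $A$ and the radiation is thus separable, which implies $F(\widetilde\Psi)\le1/r$.

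The component with $h\notin\mathcal A$ has squared norm $\Phi(z)+o(1)$. Equation (17) gives $\limsup\sqrt{F(\Psi)}\le r^{-1/2}+\sqrt{\Phi(z)}$. Letting $r\to\infty$ proves Theorem 1(b).

**Counting microstates**

The identity $\lambda nw=S_n-S_{n-w}+\lambda w^2/2$ gives

$$I(h)=S-S_{n_k}+\sum_{j=1}^k\big(\tfrac12\lambda w_j^2+\ln Z_{n_{j-1}}\big). \tag{18}$$

In any microscopic model, let $K_h$ be the product of the operators along $h$. If $h$ ends at level $0$, then $K_h$ is a contraction of rank at most one. The emission law then implies $D_NP(h)=\mathbb E\,{\rm tr}K_h^\dagger K_h\le1$, that is, $\ln D_N\le I(h)$.

Choose the complete history whose bursts all equal $w=\lceil\sqrt N\rceil$, except for a possibly smaller first one. The quadratic terms in Eq. (18) sum to $O(\sqrt N)$. Since $Z_n\le1+N/(bn)$, the logarithms sum to at most

$$O(1)+\sum_{1\le i\le\sqrt N}\ln\Big(1+\frac{\sqrt N}{bi}\Big)=O(\sqrt N).$$

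This proves Theorem 2(a).

Now take $D_n=\lfloor e^{S_n}\rfloor$ and put $y=e^{S_{n-w}}$, so that $p_n(w)D_n\le y\,e^{-\lambda w^2/2}/Z_n$. Inequality (6) is immediate for $w=0$ and for $w=n$. Otherwise $n\ge2$, and it suffices to show $e^{\lambda w^2/2}Z_n\ge1+1/\lfloor y\rfloor$. There are three cases.

- If $\lambda w^2/2\ge\ln2$, the left side is at least $2$.
- If $\lfloor y\rfloor\ge e^b$, use $Z_n\ge1+e^{-b}$.
- Otherwise $\sqrt\lambda\,n=O(1)$. Then $\lambda n=O(N^{-1/2})$, and $Z_n\ge1+2e^{-2\lambda n}\ge2$ for large $N$.

Horn's theorem [19] implies that any list of numbers in $[0,1]$ with integer sum $D$ is the diagonal of an orthogonal projector of rank $D$. Apply it on $\bigoplus_w\mathcal H_{n-w}$, with diagonal entries $p_n(w)D_n/D_{n-w}$ on block $w$. They lie in $[0,1]$ by Eq. (6), and they sum to $D_n$. The blocks of an isometry from $\mathcal H_n$ onto the range of this projector are the required $L_{n,w}$.

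In the scrambling model we include $U^{(0)}$ in $K_h$. Let $\mu_n$ be the maximally mixed state on $\mathcal H_n$. Averaging the unitaries one at a time gives $\mathbb EK_h\rho K_h^\dagger=P(h)\mu_{n_k}$ for every state $\rho$ on $\mathcal H_N$. The model therefore obeys the emission law.

Define $J$ and $E=J^\dagger J$ as before, now on $\mathcal H_N$. A decoder that inverts the partial isometry in the polar decomposition of $J$ achieves

$$F_k\ge({\rm tr}\sqrt E/D_N)^2\ge({\rm tr}E/D_N)^2.$$

Since $\mathbb E\,{\rm tr}E/D_N=p^{(k)}_{\rm ev}$, Jensen's inequality proves Theorem 2(b).

**The distribution of $\Sigma_k$**

Let $k\le(1-\epsilon)k_{\rm ev}$, and choose a constant $a>0$ with $N\int_0^ag\,dx\le\epsilon k_{\rm ev}/2$. Call a history *regular* if $x_k\ge a$ and every $w_j\le\sqrt N$.

If $x_k<a$, apply Eq. (15) with $f=1$ and $j=\min(k,\tau_\nu)$. It forces $\sum_{i\le k}\xi_i+O(\Delta)\ge\epsilon k_{\rm ev}/2$. By the Chebyshev and Markov inequalities, this has probability $O(\ln N/N)$. A burst from a level $n\ge aN$ exceeds $\sqrt N$ with probability at most $e^{-ab\sqrt N}$. Hence

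$$P[h\text{ is not regular}]=O(\ln N/N). \tag{19}$$

Now let $1\le d\le e^S$ and $k=\lfloor k_d+z\sigma_d\rfloor$. Since $x_d$ is bounded away from zero, the preceding applies for a suitable $\epsilon$, with $a<x_d$. Modify $\ell$ below $a$ so that it is $C^1$ on $[0,1]$. On regular histories, $\ln Z_n=\ell(n/N)$ up to an exponentially small error. Equation (18), and Eq. (15) with $f=1$ and $f=\ell$, then give

$$\begin{aligned}k-k_d&=N\int_{x_k}^{x_d}g\,dx-\sum_{i\le k}\xi_i+O(\Delta),\\ \Sigma_k-\ln d&=N\int_{x_k}^{x_d}(2bx+g\ell)\,dx-\sum_{i\le k}\ell(x_{i-1})\xi_i+O(\Delta).\end{aligned} \tag{20}$$

The first line implies $x_k-x_d=O_P(N^{-1/2})$. At $x_d$, the second integrand is $v_d$ times the first. Eliminating the integrals, we find

$$\frac{\Sigma_k-\ln d}{v_d}=k-k_d+\sum_{i\le k}\Big(1-\frac{\ell(x_{i-1})}{v_d}\Big)\xi_i+O_P(\ln N).$$

By Eq. (15) with $f=(1+g)(1-\ell/v_d)^2$, the conditional variances sum to $\sigma_d^2+O_P(\sqrt N)$. Also $\sigma_d^2=\Theta(N)$, since $\ell\le\ell(x_d)<v_d$ on $[x_d,1]$. Applying the central limit theorem along subsequences on which $x_d$ converges, we obtain

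$$\frac{\Sigma_k-\ln d}{v_d\sigma_d}\longrightarrow\text{a normal variable with mean }z\text{ and variance }1 \tag{21}$$

in distribution. Because $\gamma=o(\sqrt N)$, Theorem 3(b) follows from Eqs. (12) and (21). The appendices prove Eq. (8), Eq. (12) and Theorem 4. Throughout them, $k\le(1-\epsilon)k_{\rm ev}$.

## Appendix A: Averages over the scrambling unitaries

Let $U$ be Haar distributed on a $D$-dimensional black hole space. Let $L$ be a contraction, with $G=L^\dagger L$ and ${\rm tr}\,G=pD$. Let $X$ be a Hermitian operator on $A$ and the black hole with ${\rm tr}_{\rm bh}X=0$, and put $X'=LUXU^\dagger L^\dagger$. Then

$$\mathbb E\|X'\|_2^2\le p^2\|X\|_2^2,\qquad\mathbb E\|{\rm tr}_{\rm bh}X'\|_2^2\le\frac{2p}{D}\|X\|_2^2. \tag{A1}$$

To prove this, expand $X$ in an orthonormal Hermitian operator basis of $A$. This reduces the claim to trivial $A$ and traceless $X$, so we may assume $D\ge2$. With $\mathbb F$ the swap operator,

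$$\mathbb E(UXU^\dagger)^{\otimes2}=\frac{\|X\|_2^2}{D^2-1}\Big(\mathbb F-\frac{\mathbb 1}{D}\Big).$$

The two averages in Eq. (A1), divided by $\|X\|_2^2$, are therefore

$$\frac{p^2D^2-{\rm tr}\,G^2/D}{D^2-1}\qquad\text{and}\qquad\frac{{\rm tr}\,G^2-p^2D}{D^2-1}.$$

The bounds follow from $p^2D\le{\rm tr}\,G^2\le pD$.

Now fix a state $\rho$ on $\mathcal H_N$. Put $\rho_h=K_h\rho K_h^\dagger$ and $t_h={\rm tr}\rho_h$. Suppose $h$ ends at level $n$ and is extended by a burst $w$, with $p=p_n(w)$. The operator $\rho_h-t_h\mu_n$ is traceless and is rotated by the last unitary of $h$. Its squared norm is at most ${\rm tr}\rho_h^2\le t_h^2$. Cross terms with $t_h\mu_n$ average to zero, so Eq. (A1) gives

$$\mathbb Et_{hw}^2\le p^2\Big(1+\frac2{pD_n}\Big)\mathbb Et_h^2,\qquad\mathbb E\,{\rm tr}\rho_{hw}^2\le p^2\,\mathbb E\,{\rm tr}\rho_h^2+\frac p{D_n}\mathbb Et_h^2.$$

Iterating, with $\eta=\sum_j[p_{n_{j-1}}(w_j)D_{n_{j-1}}]^{-1}$, we get

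$$\mathbb Et_h^2\le P(h)^2e^{2\eta},\qquad\mathbb E\,{\rm tr}\rho_h^2\le P(h)^2\big({\rm tr}\rho^2+\eta e^{2\eta}\big). \tag{A2}$$

Every burst of a regular history satisfies $p_n(w)D_n\ge\frac12e^{-b/2}(1-e^{-ab})D_{n-w}$. Hence $\eta=O(N/D_{n_k})$, which is exponentially small. For such histories, $\mathbb E|t_h-P(h)|\le P(h)\sqrt{e^{2\eta}-1}$. For the others, $\mathbb E|t_h-P(h)|\le2P(h)$. Together with Eq. (19), this proves Eq. (8).

Write $h_{\le j}$ for the first $j$ bursts of $h$. Write $\chi_{h|j}$ for the unnormalized state obtained from $\mu_{n_j}$ by applying the operators (7) of the remaining bursts.

Take distinct regular histories $h,h'$ with the same final level, and let $j$ be the last index with $w_j\ne w'_j$. At step $j$ they reach the same level through independent unitaries, and afterwards they coincide. Averaging those two unitaries gives

$$\mathbb E\,{\rm tr}(\rho_h\rho_{h'})=\mathbb E\big[t_{h_{\le j}}t_{h'_{\le j}}\big]\;\mathbb E\,{\rm tr}\chi_{h|j}^2.$$

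Bound the first factor by Cauchy–Schwarz and Eq. (A2). Bound the second by Eq. (A2) started from $\mu_{n_j}$, whose purity is at most $1/D_{n_k}$. Histories with different final levels have orthogonal supports. Thus, for all regular $h,h'$ and a constant $C$,

$$\mathbb E\,{\rm tr}(\rho_h\rho_{h'})\le P(h)P(h')\Big(\delta_{hh'}\,{\rm tr}\rho^2+\delta_{n_kn'_k}\frac{CN}{D_{n_k}}\Big). \tag{A3}$$

## Appendix B: Lower bound on the recovery fidelity

The state of $A$ and the black hole is $\Omega=\sum_h\Omega_h$, where $\Omega_h=K_h\phi K_h^\dagger$. We show that the histories with large $\Sigma_k$ contribute an almost product operator.

Let $\mathcal U$ denote conjugation by the unitary applied at a given step. Its average is $\mathcal T(X)={\rm tr}_{\rm bh}X\otimes\mu_n$, where $n$ is the current level. Starting from the empty history, define

$$X_\emptyset=(\mathcal U-\mathcal T)\phi,\qquad X_{hw}=(\mathcal U-\mathcal T)(L_{n,w}X_hL_{n,w}^\dagger),\qquad Y_{hw}={\rm tr}_{\rm bh}(L_{n,w}X_hL_{n,w}^\dagger).$$

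A burst maps $X_h$ to $X_{hw}+Y_{hw}\otimes\mu_{n-w}$. With $\mu_A=\mathbb 1/d$, induction gives

$$\Omega_h=\mu_A\otimes\chi_{h|0}+\sum_{j=1}^kY_{h_{\le j}}\otimes\chi_{h|j}+X_h. \tag{B1}$$

We have $\mathcal U-\mathcal T=\mathcal U\circ({\rm id}-\mathcal T)$. Here ${\rm id}-\mathcal T$ is the orthogonal projection onto operators with vanishing black hole trace. So Eq. (A1) applies at every step. Iterating Eq. (6) also gives $P(h)D_N\le D_n$ for a history ending at level $n$. These facts yield

$$\mathbb E\|X_h\|_2^2\le P(h)^2,\qquad\mathbb E\|Y_{hw}\|_2^2\le\frac{2p_n(w)P(h)^2}{D_n}\le\frac{2P(hw)}{D_N}. \tag{B2}$$

Two distinct histories of equal length use different unitaries at some step. Since $\mathcal U-\mathcal T$ has mean zero,

$$\mathbb E\,{\rm tr}(X_hX_{h'})=0,\qquad\mathbb E\,{\rm tr}(Y_{hw}Y_{h'w'})=0\qquad(h\ne h'). \tag{B3}$$

Define $\tilde I(h)$ by rounding each term $-\ln p_{n_{j-1}}(w_j)$ of $I(h)$ down to a multiple of $1/k$. Then $I-1\le\tilde I\le I$. The set

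$$\mathcal G=\{h:\tilde I(h)\ge\ln(dD_{n_k})+\gamma-1\}$$

contains all histories with $\Sigma_k\ge\ln d+\gamma$. We sum Eq. (B1) over $\mathcal G$ and bound the last two terms.

*The terms $X_h$.* At final level $n$ they act in dimension $dD_n$, and $P(h)\le e^{1-\gamma}/(dD_n)$. Equations (B2) and (B3) give

$$\mathbb E\Big\|\sum_{h\in\mathcal G}X_h\Big\|_1\le\sum_n\Big(dD_n\sum_{h\in\mathcal G,\;n_k=n}P(h)^2\Big)^{1/2}\le\sqrt{(N+1)e^{1-\gamma}}=O(N^{-1}).$$

*The terms $Y$.* Fix $j$, and sort the prefixes $h_{\le j}$ into classes $c$ according to their values of $n_j$ and $\tilde I$. Since $I\le2S+k\ln(N+1)$, there are $O(N^4)$ classes.

All prefixes in a class have the same continuations in $\mathcal G$. The sum of $\chi_{h|j}$ over these continuations is therefore a single positive operator for the class, of trace at most one. Distinct prefixes in a class end at the same level, so they already differ before step $j$, and Eq. (B3) applies. The mean trace norm of the $j$-th term is thus at most

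$$\sum_c\mathbb E\Big\|\sum_{h_{\le j}\in c}Y_{h_{\le j}}\Big\|_1\le\sum_c\sqrt{\frac{2dP(c)}{D_N}}=O\Big(N^2\sqrt{d/D_N}\Big).$$

Since $d/D_N=O(N^{-7})$ and $k=O(N)$, the sum over $j$ is $O(N^{-1/2})$.

Put $\Omega_{\mathcal G}=\sum_{h\in\mathcal G}\Omega_h$, $\chi=\sum_{h\in\mathcal G}\chi_{h|0}$ and $\delta_1=\|\Omega_{\mathcal G}-\mu_A\otimes\chi\|_1$. We have shown that $\mathbb E\delta_1=O(N^{-1/2})$.

We finish with two standard facts [20]. Uhlmann's theorem gives $F_k\ge({\rm tr}\sqrt\Omega\sqrt{\mu_A\otimes\zeta})^2$ for every black hole state $\zeta$. The Powers–Størmer inequality gives $2\,{\rm tr}\sqrt B\sqrt{B'}\ge{\rm tr}B+{\rm tr}B'-\|B-B'\|_1$ for positive $B,B'$.

Let $s={\rm tr}\chi$, so that $|s-{\rm tr}\,\Omega_{\mathcal G}|\le\delta_1$. If $s>\delta_1$, take $\zeta=\chi/s$ and use $\sqrt\Omega\ge\sqrt{\Omega_{\mathcal G}}$. This gives $F_k\ge(s-\delta_1)^2/s\ge s-2\delta_1$. The bound $F_k\ge s-2\delta_1$ is trivial otherwise. Hence

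$$F_k\ge\sum_{h\in\mathcal G}t_h-3\delta_1,$$

where $t_h$ refers to the maximally mixed state of the message. Equation (8) now gives the lower bound in Eq. (12).

## Appendix C: Upper bound on the recovery fidelity

We use a collision-entropy bound of the type due to Barnum and Knill [21], which we derive directly. The operator $Q$ associated with a decoder satisfies $0\le Q\le\mathbb 1$ and ${\rm tr}_AQ=\mathbb 1/d$. Let $\Gamma=\sum_hP(h)|h\rangle\langle h|$, which is invertible on the span of the histories. For a positive operator $\omega$ on $A$ and this span, Cauchy–Schwarz gives

$$({\rm tr}\,\omega Q)^2\le\|\Gamma^{-1/4}\omega\Gamma^{-1/4}\|_2^2\;{\rm tr}\big(Q\Gamma^{1/2}Q\Gamma^{1/2}\big)\le\frac1d\|\Gamma^{-1/4}\omega\Gamma^{-1/4}\|_2^2. \tag{C1}$$

The second step replaces one factor $Q$ by $\mathbb 1$ and uses ${\rm tr}\,Q\Gamma=1/d$.

Let $\mathcal B$ be the set of regular histories with $\Sigma_k\le\ln d-\gamma$. Take $\omega$ to be the marginal of $\Psi_{\mathcal B}=\sum_{h\in\mathcal B}K_h|\phi\rangle|h\rangle$ on $A$ and the radiation. Complementary marginals of the vector $\Gamma^{-1/4}\Psi_{\mathcal B}$ have the same nonzero spectrum. Therefore

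$$F(\Psi_{\mathcal B})^2\le\frac1d\Big\|\sum_{h\in\mathcal B}P(h)^{-1/2}\rho_h\Big\|_2^2,$$

where $\rho$ is maximally mixed on the message and ${\rm tr}\rho^2=1/d$. By Eq. (A3),

$$\mathbb EF(\Psi_{\mathcal B})^2\le\frac1{d^2}+\sum_n\frac{CN}{dD_n}\Big(\sum_{h\in\mathcal B,\;n_k=n}\sqrt{P(h)}\Big)^2\le\frac1{d^2}+CNe^{-\gamma}.$$

The last step uses $\sqrt{P(h)}\le P(h)\sqrt{dD_{n_k}e^{-\gamma}}$ on $\mathcal B$. By Jensen's inequality, $\mathbb E\sqrt{F(\Psi_{\mathcal B})}=O(d^{-1/2}+N^{-1/2})$. Squaring Eq. (17) gives

$$F_k\le\sum_{h\notin\mathcal B}t_h+3\sqrt{F(\Psi_{\mathcal B})}.$$

Equations (8) and (19) give the upper bound in Eq. (12). This completes the proof of Theorem 3.

## Appendix D: Entropy of the radiation

For a pure initial state, $H_k$ equals the entropy of $\sum_h\rho_h$. Sort the histories into classes $c$ according to $n_k$ and $\lfloor I\rfloor$. There are $O(N^3)$ classes. Put $s_c=\min\{\lfloor I\rfloor,\ln D_{n_k}\}$, which is within $1$ of the minimum in Eq. (13).

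Each $\rho_h$ has rank at most one, and a class contains at most $e^{\lfloor I\rfloor+1}$ histories. The sum of $\rho_h$ over a class thus has rank at most $e^{s_c+1}$. The entropy of a mixture is at most the mean entropy of its components plus the logarithm of their number. Hence

$$\mathbb EH_k\le\sum_cP(c)s_c+O(\ln N).$$

For the lower bound, let $\rho_c$ be the sum of $\rho_h$ over the regular histories in $c$. Put $t_c={\rm tr}\rho_c$ and $y_c=e^{s_c}{\rm tr}\rho_c^2$. Equation (A3) gives $\sum_c\mathbb Ey_c=O(N)$. Using concavity, and bounding each entropy below by the collision entropy,

$$H_k\ge\sum_ct_c\ln\frac{t_c^2}{{\rm tr}\rho_c^2}=\sum_ct_cs_c+\sum_ct_c\ln t_c+\sum_ct_c\ln\frac{t_c}{y_c}.$$

By Eq. (19) and $s_c\le S$, the first sum has mean $\sum_cP(c)s_c-O(\ln N)$. The second is at least $-O(\ln N)$, because there are $O(N^3)$ classes. The third has mean at least $-O(\ln N)$, by the inequality $t\ln(t/y)\ge t-y/N-t\ln N$. This proves Eq. (13).

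Finally, $\min\{I,\ln D_{n_k}\}=\ln D_{n_k}-\max\{-\Sigma_k,0\}$. At $k=\lfloor k_1\rfloor$, Eq. (21) says that $\Sigma_k/(v_1\sigma_1)$ tends to a standard normal variable.

To pass to averages we check uniform integrability. On regular histories, Eq. (20) bounds $|\Sigma_k|$ by a constant times the sum of $\Delta$ and the moduli of two martingales with second moments $O(N)$. The other histories contribute $O(\ln N)$ to the mean of $\max\{-\Sigma_k,0\}$, since $-\Sigma_k\le S$. Thus $\max\{-\Sigma_k,0\}/(v_1\sigma_1)$ is uniformly integrable, and its mean tends to $1/\sqrt{2\pi}$. This proves Eq. (14).

## References

1. S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
2. S. W. Hawking, Phys. Rev. D **14**, 2460 (1976).
3. A. Akil, L. Giannelli, L. Modesto, O. Dahlsten, G. Chiribella and Č. Brukner, *A Quantum Superposition of Black Hole Evaporation Histories: Recovering Unitarity*, arXiv:2507.17031.
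4. D. N. Page, Phys. Rev. Lett. **71**, 3743 (1993); JCAP **09** (2013) 028.
5. P. Hayden and J. Preskill, JHEP **09** (2007) 120.
6. P. Hayden and G. Penington, *Learning the alpha-bits of black holes*, JHEP **12** (2019) 007.
7. E. Verlinde and H. Verlinde, *Black Hole Entanglement and Quantum Error Correction*, arXiv:1211.6913.
8. Z. Gyongyosi, T. J. Hollowood, S. P. Kumar, A. Legramandi and N. Talwar, *The Holographic Map of an Evaporating Black Hole*, arXiv:2301.08362.
9. Y. Nakata, E. Wakakuwa and M. Koashi, *Black holes as clouded mirrors: the Hayden-Preskill protocol with symmetry*, arXiv:2007.00895.
10. G. Penington, *Entanglement Wedge Reconstruction and the Information Paradox*, arXiv:1905.08255.
11. C. Murthy and M. Srednicki, Phys. Rev. E **100**, 022131 (2019); X. Dong and H. Wang, JHEP **11** (2020) 007; D. Marolf, S. Wang and Z. Wang, JHEP **12** (2020) 084.
12. É. É. Flanagan, *Infrared Effects in the Late Stages of Black Hole Evaporation*, arXiv:2102.13629.
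13. J. V. R. Alencar, A. R. P. Moreira and J. B. R. Silva, arXiv:2607.15537; K. A. Yasir, arXiv:2611.01821.
14. F. Dupuis, M. Berta, J. Wullschleger and R. Renner, Commun. Math. Phys. **328**, 251 (2014).
15. M. Tomamichel and M. Hayashi, IEEE Trans. Inf. Theory **59**, 7693 (2013).
16. B. Zhang, Q.-y. Cai, L. You and M. S. Zhan, arXiv:0903.0893.
17. M. K. Parikh and F. Wilczek, Phys. Rev. Lett. **85**, 5042 (2000).
18. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Corollary 3.1.
19. A. Horn, Amer. J. Math. **76**, 620 (1954).
20. A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).
21. H. Barnum and E. Knill, J. Math. Phys. **43**, 2097 (2002).
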